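\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\title{How Many Top Income Shares Are as Informative as the Micro Data?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many rows a table of top income shares and thresholds needs in order to be asymptotically equivalent, in Le Cam's sense, to the $n$ incomes behind it. The model is nonparametric: the distribution has a Pareto-type tail, and its local Pareto exponent has $s$ bounded derivatives. The critical number of rows is $n^{\kappa}$, where $\kappa=\max\{1/(2s),9/(16s+8)\}$. Above this order, one explicit table allows us to generate synthetic incomes whose distribution approaches that of the true sample in total variation. Every micro-data procedure, including data-driven threshold selection for the Pareto exponent, can then be run on the table with no asymptotic loss. Below this order, the Le Cam distance tends to one for every choice of percentiles. If the synthetic incomes must also reproduce the table, the critical exponent becomes $\max\{1/(2s),5/(8s+4)\}$, which is strictly larger when $s\ge 3$.
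\end{abstract}

\section{Introduction}

Much of what is known about top incomes has been learned from short tables. Individual tax records are confidential or no longer exist, so researchers work with the entry thresholds and the total incomes of a few top groups, as in \citet{PS2003}.\footnote{For example, the U.S.\ table for 2019 reproduced in \citet{LSTW2024} summarizes about 155 million returns in 18 rows.} From these numbers they estimate quantiles, inequality indices, and the Pareto exponent, which enters the formula of \citet{Saez2001} for the optimal top tax rate. It therefore matters how much information the table has discarded.

Existing studies approach this question one estimator at a time. \citet{TW2021} assume an exactly Pareto tail and a fixed number of top shares, and obtain the best minimum distance estimator of the exponent. When the tail is only approximately Pareto, they choose the shares by simulation, and they question whether a data-driven choice of the tail cutoff is possible at all from a tabulation. \citet{BFP2022} interpolate the table by splines and document the precision of the result on tax data. \citet{LSTW2024} prove uniform consistency of a maximum entropy density estimator as the brackets shrink. These results do not say whether the table can replace the micro data, or how long it must be to do so.

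In this paper, we answer both questions for all statistical procedures at once. We call a table asymptotically sufficient if one can generate from it a synthetic sample that no test can tell from the true sample, even a test that knows the income distribution. Suppose that the local Pareto exponent is an unknown function of log income with $s$ bounded derivatives. Our main result, Theorem \ref{thm:main}, is that the critical number of rows is $n^{\kappa(s)}$, where
\begin{equation}
\kappa(s)=\max\left\{\frac{1}{2s},\frac{9}{8(2s+1)}\right\}.\label{eq:kappa}
\end{equation}
With rows of larger order, an explicit table that does not depend on $s$ is asymptotically sufficient. With rows of smaller order, every table is at the maximal Le Cam distance from the micro data in the limit. There is no logarithmic gap between the two statements.

Our second result concerns interpolation. Agreement with the table is the first requirement that \citet{CM1982} place on an interpolation method. Theorem \ref{thm:interp} shows that if the synthetic sample has to reproduce the published numbers, the critical exponent is instead
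\begin{equation}
\bar\kappa(s)=\max\left\{\frac{1}{2s},\frac{5}{4(2s+1)}\right\}.\label{eq:kappabar}
\end{equation}
Table \ref{t:exp} compares the two. For $s\ge 3$ there are tables that are as informative as the micro data, although every method that fills in their brackets exactly fails.

\begin{table}[!htb]
\centering
\caption{Critical exponents for the number of rows.}\label{t:exp}
\begin{tabular}{lcccccc}
\toprule
Smoothness $s$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
Any synthetic sample, $\kappa$ & $1/2$ & $1/4$ & $1/6$ & $1/8$ & $9/88$ & $9/104$\\
Sample reproducing the table, $\bar\kappa$ & $1/2$ & $1/4$ & $5/28$ & $5/36$ & $5/44$ & $5/52$\\
\bottomrule
\end{tabular}
\end{table}

The exponents can be understood as follows. A table with $K$ rows misses oscillations of the density that are finer than its brackets. These have size $K^{-s}$, which gives the condition $K\gg n^{1/(2s)}$. The table also blurs the $m=n^{1/(2s+1)}$ low frequencies that can be estimated from the micro data. Counts and totals identify the linear part of the density in each bracket, so a fraction $(m/K)^4$ of the information about each such frequency is lost. Interpolation succeeds when the sum of these losses, $m(m/K)^4$, is small. An unrestricted method may instead produce a different sample whose low frequencies are slightly too noisy. This goes undetected when the sum of the \emph{squared} losses, $m(m/K)^8$, is small.

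The closest results in statistics give sufficient conditions for quantiles or counts. \citet{Weiss1974} shows that a sparse set of order statistics is asymptotically sufficient in an $n^{-1/2}$-neighborhood of the uniform distribution; see \citet[Chapter 10]{Reiss1989} for further results. \citet{Carter2002} and \citet{BCLZ2004} use bin counts as a step toward the theorem of \citet{Nussbaum1996} that density estimation on a bounded interval is equivalent to Gaussian white noise. We know of no earlier result that determines the critical number of rows, or that treats sums of order statistics in a global model with a heavy tail.

Several ideas in the proofs are borrowed. The distinction between our two criteria is that between deficiency and insufficiency in \citet{LeCam1974}. That a small relative loss of information enters the former through its square is familiar from \citet{Mammen1986} and \citet{AGHSV2024}. The Gaussian step of our construction adapts the two-level orthogonalization that \citet{Reiss2008} introduced for regression with random design. The lower bounds compare Bayes procedures in many independent subproblems, in the tradition of \citet{BZ1998} and \citet{RSH2018}.

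\section{Tabulations of order statistics}\label{sec:tab}

In this section we define the model and the two criteria, and we state the results on a bounded interval from which the upper bounds are built. The longer proofs are in Appendix \ref{sec:proof}.

Fix an integer $s\ge1$ and constants $0<\alpha_-<\alpha_+$, $L>0$, and $\rho>0$. Let $\cP_s$ be the set of distributions of the form
\begin{equation}
P(Y>ce^x)=\exp\left(-\int_0^x\alpha(u)\diff u\right),\qquad x\ge0,\label{eq:model}
\end{equation}
where $c>0$ is arbitrary and the \emph{local Pareto exponent} $\alpha:[0,\infty)\to[\alpha_-,\alpha_+]$ is $s$ times continuously differentiable, with
\begin{equation}
\abs{\alpha^{(j)}(x)}\le L\quad(1\le j\le s),\qquad \abs{\alpha(x)-\alpha_\infty}\le Le^{-\rho x}\label{eq:class}
\end{equation}
for some $\alpha_\infty$. The number $\alpha_\infty$ is the Pareto exponent, and a constant $\alpha$ gives the Pareto distribution. For every $s$ and suitable constants, $\cP_s$ contains the upper tails of the Student-$t$, generalized beta type-II, and double Pareto-lognormal distributions. We do not require a finite mean.

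Let $\mathbf Y=(Y_{(1)}\ge\dots\ge Y_{(n)})$ be the order statistics of an i.i.d.\ sample from $P\in\cP_s$, and let $S(i)=Y_{(1)}+\dots+Y_{(i)}$. Given nonrandom ranks $r=(r_1<\dots<r_K)$ in $\{1,\dots,n\}$, the \emph{table with $K$ rows} is
$$T_r(\mathbf Y)=\bigl(Y_{(r_k)},S(r_k)\bigr)_{k=1}^K.$$
Since $Y_{(i)}=S(i)-S(i-1)$, the table is determined by $2K$ top sums. Thus the critical orders below are the same for tables that list top sums only.

A \emph{synthesizer} is a Markov kernel that maps the table to a synthetic ordered sample $\mathbf Y^*$. It may depend on $n$, $r$, and the constants defining $\cP_s$, but not on $P$. Its \emph{error} is the supremum over $P\in\cP_s$ of the total variation distance between the laws of $\mathbf Y^*$ and $\mathbf Y$, where $\norm{P-Q}_\TV=\sup_A\abs{P(A)-Q(A)}$. An \emph{interpolator} is a synthesizer for which $T_r(\mathbf Y^*)=T_r(\mathbf Y)$ almost surely. Define
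$$\delta_n(r)=\inf_{\text{synthesizers}}\text{error},\qquad \eta_n(r)=\inf_{\text{interpolators}}\text{error},$$
so that $0\le\delta_n(r)\le\eta_n(r)\le1$. Because the table is a function of the sample, $\delta_n(r)$ is the Le Cam distance between the two experiments.

We write $A\lesssim A'$ if $A\le CA'$ for a constant $C$ that depends only on the constants defining the class under discussion, and $A\asymp A'$ if also $A'\lesssim A$. The following elementary lemma is the source of all our interpolators.

\begin{lem}\label{lem:cond}
Let $Z\sim P$ and let $T$ be a statistic. Draw $Z^*$ from the conditional law, under another distribution $Q\gg P$, given that $T$ equals $T(Z)$. Then the law of $Z^*$ is within $2\norm{P-Q}_\TV$ of $P$.
\end{lem}

\begin{proof}
The same operation applied to $Z\sim Q$ returns $Q$. Kernels contract total variation, so the law of $Z^*$ is within $\norm{P-Q}_\TV$ of $Q$.
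\end{proof}

Next, we consider a bounded interval. Fix $B>0$ and let $\cF$ be the set of densities $f$ on $[0,1]$ with $\norm{\log f}_{C^s}\le B$. Let $X_{1:N}\le\dots\le X_{N:N}$ be the order statistics of an i.i.d.\ sample from $f\in\cF$. For a power of two $K\le N^{3/5}$, put
$$i_k=\floor{k(N+1)/K},\qquad \hat x_k=X_{i_k:N},\qquad \hat x_0=0,\quad\hat x_K=1.$$
The \emph{regular table} consists of the thresholds $\hat x_k$ and the totals of the observations in the $K$ brackets $(\hat x_{k-1},\hat x_k)$. It determines the regular table for every smaller power of two. Errors are now suprema over $\cF$.

\begin{prop}\label{prop:bounded}
There is $\gamma>0$ such that the regular table admits
\begin{enumerate}
\item[(i)] an interpolator with error $\lesssim N^{\bar\kappa(s)}/K+N^{-\gamma}$, and
\item[(ii)] a synthesizer with error $\lesssim N^{\kappa(s)}/K+N^{-\gamma}$.
\end{enumerate}
\end{prop}

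For $s\ge3$, the proof of (ii) converts the table into a projection of Gaussian white noise and then applies the next lemma. Here $H^s$ is the Sobolev space on $[0,1]$, and $\norm{\cdot}$ is the $L^2$ norm.

\begin{lem}\label{lem:gauss}
Let $s\ge3$, $K\ge N^{\kappa(s)}$, and $m=N^{1/(2s+1)}$. Let $\Pi$ be an orthogonal projection of finite rank in $L^2[0,1]$ such that
\begin{equation}
\norm{v-\Pi v}\le C_0K^{-2}\norm{v}_{H^2}\quad\text{for all }v\in H^2.\label{eq:jackson}
\end{equation}
Let $\mathcal X=g+N^{-1/2}\dot W$, where $\dot W$ is white noise. There is a kernel that maps $\Pi\mathcal X$ to a process whose law is within
$$C\bigl(\sqrt N K^{-s}+m^{9/2}K^{-4}\bigr)$$
of that of $\mathcal X$ in total variation, for all $g$ with $\norm{g}_{H^s}\le C_0$. The constant $C$ depends only on $s$ and $C_0$.
\end{lem}

\section{Critical number of rows}\label{sec:main}

We first describe the table. It splits the sample into the bottom half, the next quarter, and so on, and then divides each block evenly. Let
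$$R_j=\floor{n2^{-j}},\qquad J=\max\{j:R_j\ge\log n\},\qquad N_j=R_j-R_{j+1}-1.$$
Given a budget of $K\ge4J^2$ rows and $0\le j<J$, let $K_j$ be the largest power of two not exceeding
$$\min\left\{\frac{K}{4(j+1)^2},N_j^{3/5}\right\}.$$
The \emph{dyadic design} $r^\circ(n,K)$ consists of the ranks
\begin{equation}
R_j-\floor{k(N_j+1)/K_j},\qquad 0\le k\le K_j,\quad 0\le j<J.\label{eq:design}
\end{equation}
It has $1+\sum_jK_j\le K$ rows and involves none of the constants defining $\cP_s$. The number of individuals in its smallest bracket tends to infinity.

\subsection{Asymptotic theory}

In the following theorems, $\min_r$ runs over all designs with at most $K_n$ rows.

\begin{thm}[Equivalence]\label{thm:main}
Let $\kappa=\kappa(s)$ be as in \eqref{eq:kappa}.
\begin{enumerate}
\item[(i)] If $K_n/n^{\kappa}\to\infty$, then $\delta_n(r^\circ(n,K_n))\to0$.
\item[(ii)] If $K_n/n^{\kappa}\to0$, then $\min_r\delta_n(r)\to1$.
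\end{enumerate}
\end{thm}

\begin{thm}[Interpolation]\label{thm:interp}
Let $\bar\kappa=\bar\kappa(s)$ be as in \eqref{eq:kappabar}.
\begin{enumerate}
\item[(i)] If $K_n/n^{\bar\kappa}\to\infty$, then $\eta_n(r^\circ(n,K_n))\to0$.
\item[(ii)] If $K_n/n^{\bar\kappa}\to0$, then $\min_r\eta_n(r)\to1$.
\end{enumerate}
\end{thm}

We prove the upper bounds here. The lower bounds are proved in Appendix \ref{subsec:lower}.

\begin{proof}[Proof of Theorems \ref{thm:main}(i) and \ref{thm:interp}(i)]
Condition on the thresholds $Y_{(R_0)},\dots,Y_{(R_J)}$. The $N_j$ observations between $Y_{(R_j)}$ and $Y_{(R_{j+1})}$ then form an i.i.d.\ sample from $P$ restricted to that interval. The $R_J-1$ observations above $Y_{(R_J)}$ form an i.i.d.\ sample from the remaining tail. These samples are independent. We synthesize them separately and add up the errors. All probability statements are uniform over $\cP_s$.

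Let $X_{(i)}=\log(Y_{(i)}/c)$ and $\Psi(x)=\int_0^x\alpha$. The $\Psi(X_{(i)})$ are standard exponential order statistics. By R\'enyi's representation,
\begin{equation}
\Psi(X_{(R_{j+1})})-\Psi(X_{(R_j)})\label{eq:renyi}
\end{equation}
has mean $\log2+O(1/R_j)$ and variance $O(1/R_j)$. By Chebyshev's inequality, with probability $1-O(1/R_J)$ all these differences are at most $1$, so that $Y_{(R_{j+1})}/Y_{(R_j)}\le e^{1/\alpha_-}$ for all $j<J$.

The log density of $P$ at $y=ce^x$ is $\log\alpha(x)-\Psi(x)-\log y$. On the above event, map the income interval of block $j$ affinely onto $[0,1]$. By \eqref{eq:class}, the conditional density then belongs to $\cF$, with $B$ depending only on the constants of $\cP_s$. The rows \eqref{eq:design} determine the regular table of block $j$ with $K_j$ brackets. Since $N_j\asymp n2^{-j}$ and $\kappa\le1/2$, Proposition \ref{prop:bounded}(ii) gives a total error
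$$\lesssim\sum_{j<J}\left(\frac{N_j^\kappa}{K_j}+N_j^{-\gamma}\right)\lesssim\frac{n^\kappa}{K_n}\sum_{j\ge0}(j+1)^22^{-j\kappa}+R_J^{-1/10}+R_J^{-\gamma}\to0.$$
For Theorem \ref{thm:interp}, use Proposition \ref{prop:bounded}(i) and replace $\kappa$ by $\bar\kappa$.

It remains to treat the top group. Let $j=\floor{J/2}$, so that $R_j\asymp\sqrt{n\log n}$, and put
\begin{equation}
\widehat\alpha=\frac{\log2}{\log(Y_{(R_{j+1})}/Y_{(R_j)})}.\label{eq:alphahat}
\end{equation}
With probability tending to one, $\alpha_+X_{(R_j)}\ge\Psi(X_{(R_j)})\ge\frac13\log n$. Hence \eqref{eq:class} and the moments of \eqref{eq:renyi} imply
$$\Delta\mathrel{:=}\sup_{x\ge X_{(R_j)}}\abs{\alpha(x)-\widehat\alpha}=O_P\bigl(n^{-1/4}+n^{-\rho/(3\alpha_+)}\bigr).$$
Let $Q$ be the Pareto distribution with exponent $\widehat\alpha$ and minimum $Y_{(R_J)}$. The Kullback--Leibler divergence of the true conditional tail from $Q$ is
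$$\int_{X_{(R_J)}}^\infty\left(\alpha(x)\log\frac{\alpha(x)}{\widehat\alpha}-\alpha(x)+\widehat\alpha\right)e^{\Psi(X_{(R_J)})-\Psi(x)}\diff x\lesssim\Delta^2$$
when $\Delta\le\alpha_-/2$. Draw $R_J-1$ incomes from $Q$, conditionally on their published total. This reproduces the top row. By Lemma \ref{lem:cond} and Pinsker's inequality, the conditional error is $\lesssim\sqrt{R_J}\,\Delta=o_P(1)$.
\end{proof}

\subsection{Discussion and implementation}

The proofs lead to the following procedure.
\begin{enumerate}
\item Keep the thresholds $Y_{(R_j)}$, and rescale each block to $[0,1]$.
\item Draw the top group from the Pareto distribution with exponent \eqref{eq:alphahat}, conditionally on its total.
\item If $s\le2$, draw the incomes in each bracket uniformly, conditionally on their total. If $s\ge3$ and the table must be reproduced, use a smooth density fitted to the thresholds in place of the uniform density.
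\item If $s\ge3$ and the table need not be reproduced, replace step 3 as follows. Convert the table of each block into a Gaussian projection, complete it by Lemma \ref{lem:gauss}, and convert the result into a sample.
\end{enumerate}
For $s\le2$, step 3 amounts to sampling from the piecewise exponential density of \citet{LSTW2024}, conditionally on the bracket counts and totals. Their density thus yields a rate-optimal synthesizer in this range.

Because $\kappa(s)\to0$ as $s\to\infty$, the dyadic design with $n^\epsilon$ rows is asymptotically sufficient for the smooth families listed after \eqref{eq:class}, for any $\epsilon>0$. The lower bounds also hold for tables that report counts and totals in $K_n$ income brackets fixed in advance, as we note in the proof.

The theorems concern orders of magnitude. They do not cover the case in which $K_n/n^\kappa$ tends to a positive constant, and we have not computed constants for use at a given sample size. The design is free of $s$, but the synthesizer uses $n$ and the constants of the class. Finally, the lower bounds concern the experiment as a whole, and a single parameter may be estimable from fewer rows.

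\section{Pareto exponents from top income shares}

In applications the table often contains shares rather than amounts, and a smooth model is credible only for the rich. Neither causes a difficulty.

\begin{cor}\label{cor:appl}
Let $K_n/n^{\kappa(s)}\to\infty$ and use the dyadic design. For any estimator, test, or confidence set $d(\mathbf Y)$, the law of $d(\mathbf Y^*)$ differs from that of $d(\mathbf Y)$ by $o(1)$ in total variation, uniformly over $d$ and $P\in\cP_s$. The conclusion remains true in either or both of the following situations.
\begin{enumerate}
\item[(i)] The vector $\mathbf Y$ consists of the $n$ largest incomes in a larger i.i.d.\ sample. The distribution is arbitrary below $c$, its conditional law above $c$ has the form \eqref{eq:model}--\eqref{eq:class}, and $Y_{(n+1)}\ge c$ with probability tending to one uniformly.
\item[(ii)] Only the top income shares at the ranks $r_k$ and $r_k-1$ are observed, and $d$ is scale invariant.
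\end{enumerate}
\end{cor}

\begin{proof}
The first statement is immediate from Theorem \ref{thm:main}(i). In situation (i), condition on $Y_{(n+1)}=y\ge c$. The top $n$ incomes are then an i.i.d.\ sample from \eqref{eq:model} with minimum $y$ and local exponent $\alpha(\cdot+\log(y/c))$. This distribution is in $\cP_s$, and the synthesizer does not need to know $y$.

In situation (ii), the shares determine the table divided by total income. Our synthesizer is scale equivariant, so it returns $\mathbf Y^*$ divided by total income. This leaves $d(\mathbf Y^*)$ unchanged.
\end{proof}

Corollary \ref{cor:appl} settles the question of threshold selection for tables of this length. For example, \citet{BT2015} choose the number of order statistics in the estimator of \citet{Hill1975} from the data, and attain the adaptive rate of \citet{CK2015}. Their rule can be applied to $\mathbf Y^*$, and each of its guarantees that holds in probability on $\cP_s$ carries over. More generally, for every bounded loss, the minimax risks for $\alpha_\infty$ from the table and from the micro data differ by $o(1)$. This holds under any normalization of the estimation error, so rates and constants are both preserved. The same is true for extreme quantiles and for the optimal top tax rate.

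\section{Conclusion}

A table of top incomes can replace the micro data for every statistical purpose once its number of rows is of larger order than $n^{\kappa(s)}$, and no table of smaller order can do so. Requiring synthetic data to match the table raises the exponent to $\bar\kappa(s)$. Two natural questions remain: the limit of the Le Cam distance at the critical order, and the upper bound for brackets that are fixed in income rather than in rank.

\appendix
\section{Proofs}\label{sec:proof}

\subsection{Results on a bounded interval}

Throughout this subsection we may assume that $N$ is large, since errors never exceed one. We use the standard bound
\begin{equation}
\norm{\mathcal N(\mu,\sigma^2\Sigma)-\mathcal N(\mu',\sigma^2I)}_\TV\lesssim\norm{\mu-\mu'}/\sigma+\norm{\Sigma-I}_{\mathrm{HS}},\label{eq:gaussTV}
\end{equation}
where HS denotes the Hilbert--Schmidt norm. We also use three published results.
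\begin{enumerate}
\item[(a)] \citet[Theorem 2 with $\beta=1$]{RSH2018}. Consider a class of densities on $[0,1]$ that are uniformly Lipschitz and uniformly bounded away from zero. The Le Cam distance between observing $N$ i.i.d.\ draws from $f$ and observing $2\sqrt f+N^{-1/2}\dot W$ is $O(N^{-1/6})$.
\item[(b)] \citet{KMT1975}. The empirical distribution function $F_N$ of a sample from a continuous $F$ can be coupled with a Brownian bridge $\mathbb B$ so that $\norm{\sqrt N(F_N-F)-\mathbb B\circ F}_\infty\le CN^{-1/2}\log N$ with probability at least $1-C/N$.
\item[(c)] \citet{CDV1993}. Sufficiently regular wavelets on the interval give an orthogonal decomposition $L^2[0,1]=\bigoplus_{l\ge0}W_l$ with $\dim W_l\asymp2^l$ and $\norm{v}_{H^p}^2\asymp\sum_l4^{pl}\norm{v_l}^2$ for $p=2$ and $p=s$. Here $v_l$ is the component of $v$ in $W_l$.
\end{enumerate}

\begin{proof}[\bf Proof of Lemma \ref{lem:gauss}]
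Let $V_l=W_0\oplus\dots\oplus W_l$. By \eqref{eq:jackson} and (c), there is a constant $C_1$ such that
$$\norm{v-\Pi v}\le\lambda_l\norm{v}\quad(v\in V_l),\qquad\lambda_l\mathrel{:=}C_14^lK^{-2}.$$
Let $l_0=\floor{\log_2m}$, and let $l_1$ be the largest $l$ with $\lambda_l\le1/4$. Then $2^{l_1}\asymp K$, and $l_0<l_1$ for large $N$. From now on we merge the coarse levels, so that $W_{l_0}$ stands for $V_{l_0}$ and $g_{l_0}$ for the component of $g$ in it. For $l_0\le l\le l_1$, let $P_l$ be the orthogonal projection onto $\Pi V_l$, and set $P_{l_0-1}=0$.

Take $l_0\le l<b\le l_1$, $v\in V_l$, and $w\in W_b$. Since $\ip{v,w}=0$,
$$\abs{\ip{\Pi v,w}}=\abs{\ip{v-\Pi v,w-\Pi w}}\le\lambda_l\lambda_b\norm{v}\norm{w}.$$
Together with $\norm{v}\le2\norm{\Pi v}$, this gives
\begin{equation}
\norm{P_lw}\le2\lambda_l\lambda_b\norm{w}.\label{eq:cross}
\end{equation}
Let $A_l$ be the restriction of $P_l-P_{l-1}$ to $W_l$. For $w\in W_l$ we have $P_lw=\Pi w$, and hence by \eqref{eq:cross}
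$$\norm{w}^2-\norm{A_lw}^2=\norm{w-\Pi w}^2+\norm{P_{l-1}w}^2\le2\lambda_l^2\norm{w}^2.$$
Thus $(1-2\lambda_l^2)I\le A_l^*A_l\le I$ on $W_l$. Define the output $\mathcal X^*$ by its components
$$\mathcal X^*_{l_0}=(A_{l_0}^*A_{l_0})^{-1}A_{l_0}^*\mathcal X,\qquad\mathcal X^*_l=(A_l^*A_l)^{-1/2}A_l^*\mathcal X\quad(l_0<l\le l_1),$$
and let the components with $l>l_1$ be fresh white noise of level $N^{-1/2}$. The ranges of the $A_l$ are mutually orthogonal subspaces of the range of $\Pi$. Therefore the output uses only $\Pi\mathcal X$, and its components are independent and Gaussian. Their covariance is $N^{-1}I$, except at level $l_0$, where it is $N^{-1}\Sigma$ with
$$\norm{\Sigma-I}_{\mathrm{HS}}\lesssim\sqrt m\,\lambda_{l_0}^2\asymp m^{9/2}K^{-4}.$$

We now bound the bias, which is linear in $g$. The part of $g$ above level $l_1$ has norm $\lesssim K^{-s}$. It contributes $\lesssim K^{-s}$ because the linear map applied to $\mathcal X$ has norm at most $2$. For levels $b\le l_1$ there are three cases.
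\begin{itemize}
\item If $b<l$, then $A_l^*g_b=0$, because $P_lg_b=P_{l-1}g_b=\Pi g_b$.
\item If $b=l$, then $A_l^*g_l=A_l^*A_lg_l$. This causes no bias at level $l_0$, and a bias of norm at most $2\lambda_l^2\norm{g_l}$ at level $l>l_0$.
\item If $b>l$, then $\norm{A_l^*g_b}\le\norm{P_lg_b}\le2\lambda_l\lambda_b\norm{g_b}$ by \eqref{eq:cross}.
\end{itemize}
The resulting bias at level $l$ is therefore $\lesssim\sum_b4^{l-b}\lambda_b^2\norm{g_b}$, where $b$ runs from $\max\{l,l_0+1\}$ to $l_1$. By Young's convolution inequality and (c), the total squared bias is
$$\lesssim K^{-2s}+\sum_{l_0<b\le l_1}\lambda_b^4\norm{g_b}^2\lesssim K^{-2s}+K^{-8}\max_{l_0<b\le l_1}2^{(8-2s)b}\lesssim K^{-2s}+m^{8-2s}K^{-8}.$$
Since $N=m^{2s+1}$, the claim follows from \eqref{eq:gaussTV}.
\end{proof}

The next lemma recovers a smooth function from its integrals over cells.

\begin{lem}\label{lem:sampling}
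Divide $[0,1]$ into $m\ge2s$ consecutive intervals $I_l$ of length $\asymp1/m$, and suppose $\norm{u^{(s)}}_\infty\lesssim1$. Then for $0\le j\le s-1$,
$$\sup_{I_l}\abs{u^{(j)}}\lesssim m^j\left(m\max_{\abs{l'-l}\le2s}\left|\int_{I_{l'}}u\right|+m^{-s}\right).$$
\end{lem}

\begin{proof}
Take $2s-1$ consecutive intervals that include $I_l$. In the first, third, and so on, choose a point at which $u$ equals its average over that interval. These $s$ points are $\gtrsim1/m$ apart and lie in an interval of length $\lesssim1/m$. Let $p$ be the polynomial of degree at most $s-1$ that agrees with $u$ at these points. Lagrange's formula bounds $p^{(j)}$ by the first term. By Rolle's theorem, $u-p$ and each of its first $s-1$ derivatives vanish somewhere in the interval. Hence $\abs{(u-p)^{(j)}}\lesssim m^{j-s}$ there.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:bounded}(i)]
Assume $K\ge N^{\bar\kappa}$, as otherwise there is nothing to prove. Let $F$ be the distribution function of $f$. Each $F(\hat x_k)-F(\hat x_{k-1})$ is a sum of $N/K+O(1)\gtrsim N^{2/5}$ uniform spacings. Hence, with probability $1-O(1/N)$, all brackets have length $\asymp1/K$. We work on this event. Given the thresholds, each bracket contains $\lesssim N/K$ i.i.d.\ draws from the restriction of $f$, independently across brackets.

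Let $\hat f$ be a positive density computed from the thresholds, to be chosen below. The interpolator draws the observations in each bracket from the restriction of $\hat f$, conditionally on their total. This conditional law is unchanged if $\hat f(x)$ is multiplied by $e^{a+bx}$ on the bracket. In applying Lemma \ref{lem:cond} we may therefore choose $a,b$ in each bracket with knowledge of $f$.

Put $h=\log f-\log\hat f$ and $p=\min\{s,2\}$. On a bracket, $h$ is within $CK^{-p}\sup\abs{h^{(p)}}$ of an affine function. If the log ratio of two densities has oscillation at most $\omega$, their Hellinger distance is $\lesssim\omega$. Squared Hellinger distances are subadditive over products, so the square of the conditional error is
\begin{equation}
\lesssim\frac NK\sum_{k=1}^KK^{-2p}\sup_{(\hat x_{k-1},\hat x_k)}\abs{h^{(p)}}^2.\label{eq:hell}
\end{equation}
If $s\le2$, take $\hat f=1$. Then \eqref{eq:hell} is $\lesssim NK^{-2s}=(N^{\bar\kappa}/K)^{2s}$, as required.

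If $s\ge3$, let $m$ be the largest power of two not exceeding $N^{1/(2s+1)}$. Merge groups of $K/m$ consecutive brackets into cells $I_1,\dots,I_m$. The variable $\int_{I_l}f$ has a beta distribution with a known mean $p_l$ and variance at most $p_l/N$, where $\sum_lp_l=1$. Choose $\hat f\in\cF$ to minimize $\sum_l(\int_{I_l}\hat f-p_l)^2$ up to $1/N$. (The choice is measurable if made from a countable dense subset of $\cF$.) Then $u=f-\hat f$ satisfies
$$\E\sum_l\left(\int_{I_l}u\right)^2\le\frac6N.$$
We have $\abs{h''}\lesssim\abs{u}+\abs{u'}+\abs{u''}$. By Lemma \ref{lem:sampling}, the expectation of \eqref{eq:hell} on our event is
$$\lesssim NK^{-4}m^4\left(\frac mN+m^{-2s}\right)\lesssim m^5K^{-4}\le(N^{\bar\kappa}/K)^4.$$
Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:bounded}(ii)]
For $s\le2$ this follows from (i). Let $s\ge3$, so that $\kappa\le1/6$. We may assume
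$$N^\kappa\le K\le N^{0.17}.$$
Indeed, the claim is trivial for smaller $K$, and for larger $K$ we pass to a coarser regular table with $K\asymp N^{0.17}$, for which $N^\kappa/K\lesssim N^{-1/300}$. Put $\ell=\log N$ and $\epsilon=N^{-0.41}$.

\emph{Step 1: knots that are independent of the data.} Define $t_0=0$, $t_K=1$, and $t_k=\hat x_k+\epsilon\zeta_k$ for $0<k<K$, where the $\zeta_k$ are fresh standard normals. Let $\bar x_k=F^{-1}(i_k/(N+1))$, so that $\E(\hat x_k-\bar x_k)^2\lesssim1/N$. By \eqref{eq:gaussTV}, applied conditionally on the sample, the joint law of the sample and $t$ changes by
$$\lesssim\sqrt{K/N}/\epsilon\le N^{-0.005}$$
if we replace $t_k$ by $\bar x_k+\epsilon\zeta_k$. The rest of the construction uses only the table, $t$, and fresh randomness. We may therefore analyze it under the modified law, in which $t$ is independent of the sample.

Condition on $t$. Outside an event of probability $O(1/N)$, we have $\max_k\abs{t_k-\bar x_k}\le\epsilon\ell$, and thus $t_k-t_{k-1}\asymp1/K$. Choose $\tilde f\in\cF$, with distribution function $\tilde F$, to minimize $\max_k\abs{\tilde F(t_k)-k/K}$ up to $\epsilon$. Comparing with $f$ gives $\max_k\abs{\tilde F(t_k)-F(t_k)}\lesssim\epsilon\ell$. Let $m'$ be the largest power of two not exceeding $\epsilon^{-1/(s+1)}$. Then $m'\le N^{1/(2s)}\le K$. Lemma \ref{lem:sampling}, applied with $m'$ cells formed from the knots, yields
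\begin{equation}
\norm{\tilde f-f}_\infty\lesssim m'\epsilon\ell+(m')^{-s}\lesssim\ell\epsilon^{3/4}\lesssim N^{-0.3}.\label{eq:pilot}
\end{equation}
Note that $\tilde f$ depends only on $t$.

\emph{Step 2: moving the table to the knots.} Let
$$\pi(x)=\int(u-x)_+\diff F_N(u)=\int_x^1(1-F_N(u))\diff u.$$
The table determines $\pi(\hat x_k)$ and $F_N(\hat x_k)$. Hence we can compute, for $0\le k<K$,
$$\hat\pi_k=\pi(\hat x_k)-\int_{\hat x_k}^{t_k}\bigl(1-F_N(\hat x_k)-\tilde F(u)+\tilde F(\hat x_k)\bigr)\diff u.$$
By the Dvoretzky--Kiefer--Wolfowitz inequality, $\norm{F_N-F}_\infty\le\ell N^{-1/2}$ with probability $1-O(1/N)$. On this event $\abs{t_k-\hat x_k}\lesssim\epsilon\ell$, and \eqref{eq:pilot} gives
\begin{equation}
\abs{\hat\pi_k-\pi(t_k)}\lesssim\epsilon\ell\bigl(\ell N^{-1/2}+\epsilon\ell N^{-0.3}\bigr)\lesssim\epsilon\ell^2N^{-1/2}.\label{eq:pi}
\end{equation}

\emph{Step 3: a Gaussian projection.} Let $\mathcal S$ be the $(K+1)$-dimensional space of functions $\tilde f^{1/2}\psi$, where
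$$\psi(x)=a+\sum_{k=0}^{K-1}b_k(x-t_k)_+,$$
and let $\Pi$ be the orthogonal projection onto $\mathcal S$. Linear interpolation of $v/\tilde f^{1/2}$ at the knots shows that \eqref{eq:jackson} holds. If $\norm{\tilde f^{1/2}\psi}=1$, then $\sum_k\psi(t_k)^2\lesssim K$. Consequently
\begin{equation}
\int\abs{\psi'}\lesssim\sum_k\abs{\psi(t_k)}\lesssim K,\qquad\sum_k\abs{b_k}\lesssim K^2.\label{eq:psi}
\end{equation}
Let $Z_0$ be a fresh standard normal and $\mathbb B$ the bridge in (b). Define random elements $V,V^0$ of $\mathcal S$ by
\begin{align*}
\ip{V,\tilde f^{1/2}\psi}&=a+\sum_kb_k\hat\pi_k+(1+N^{-1/2}Z_0)\int\psi\tilde f,\\
\ip{V^0,\tilde f^{1/2}\psi}&=\int\psi(f+\tilde f)+N^{-1/2}\left(\int\psi\diff(\mathbb B\circ F)+Z_0\int\psi\tilde f\right).
\end{align*}
The element $V$ is computable. Since $a+\sum_kb_k\pi(t_k)=\int\psi\diff F_N$, the bounds \eqref{eq:pi}, \eqref{eq:psi}, and (b), with an integration by parts, give
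\begin{equation}
\sqrt N\norm{V-V^0}\lesssim K^2\epsilon\ell^2+K\ell N^{-1/2}\lesssim N^{-0.07}\ell^2\label{eq:couple}
\end{equation}
with probability $1-O(1/N)$.

The element $V^0$ is Gaussian with mean $\Pi((f+\tilde f)/\tilde f^{1/2})$. By \eqref{eq:pilot},
$$\frac{f+\tilde f}{\tilde f^{1/2}}-2f^{1/2}=\frac{(f^{1/2}-\tilde f^{1/2})^2}{\tilde f^{1/2}}=O(N^{-0.6})$$
uniformly on $[0,1]$. The variance of $\sqrt N\ip{V^0,\tilde f^{1/2}\psi}$ is
$$\int\psi^2f-\left(\int\psi f\right)^2+\left(\int\psi\tilde f\right)^2=(1+O(N^{-0.3}))\norm{\tilde f^{1/2}\psi}^2.$$
Now add to $V$ a fresh isotropic Gaussian vector in $\mathcal S$ with covariance $\tau^2N^{-1}I$, where $\tau=N^{-0.05}$. Apply \eqref{eq:gaussTV} twice: first conditionally on $(V,V^0)$, to replace $V$ by $V^0$ using \eqref{eq:couple}, and then to the resulting Gaussian law. The noisy version of $V$ is within
$$\lesssim N^{-0.07}\ell^2/\tau+N^{-0.1}+\sqrt K\,(N^{-0.3}+\tau^2)\lesssim N^{-0.01}$$
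of the law of $\Pi\mathcal X$, where $\mathcal X=2\sqrt f+N^{-1/2}\dot W$.

\emph{Step 4: back to a sample.} The functions $2\sqrt f$ with $f\in\cF$ are bounded in $H^s$. Lemma \ref{lem:gauss} therefore produces $\mathcal X$ with an additional error
$$\lesssim(N^{1/(2s)}/K)^s+(N^{9/(8(2s+1))}/K)^4\lesssim N^\kappa/K.$$
Finally, (a) turns $\mathcal X$ into an i.i.d.\ sample with an additional error $O(N^{-1/6})$. Averaging over $t$ completes the proof.
\end{proof}

\subsection{Lower bounds}\label{subsec:lower}

Fix any sequence of designs with at most $K=K_n$ rows, and write $T=T_r(\mathbf Y)$. Since $K$ is only an upper bound on the number of rows, we are free to enlarge it. We put a prior on $\cP_s$ and reveal a statistic that is finer than the table but has a product structure.

\paragraph{Parameters.} We use integers $m$ and $M$ chosen in one of two ways.
\begin{enumerate}
\item[(I)] If $n^{1/(2s)}/\log n\le K=o(n^{1/(2s)})$, take $m=K$ and $M=16K$.
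\item[(II)] If $s\ge3$ and $\lceil n^{1/(2s+1)}\rceil\le K=o(n^{1/4})$, take $m=\lceil n^{1/(2s+1)}\rceil$ and $M=16m\lceil K/m\rceil$.
\end{enumerate}
For a small constant $a_0\in(0,1)$, put
$$a=a_0m^{-s},\qquad\theta=na^2/m,\qquad q=(m/M)^4.$$
In both cases $m\to\infty$, $M=o(\sqrt n)$, $a/m=o(1/M)$, and $\theta\le1$ for large $n$. In case (II), $\theta\asymp1$ and $M\asymp K$.

\paragraph{The prior.} Let $f_0$ be the Pareto density with minimum $1$ and exponent $\alpha_0=(\alpha_-+\alpha_+)/2$, and let $F_0$ be its distribution function. Fix a smooth function $\phi$ with compact support in $(0,1)$ such that $\int\phi=0$ and $\phi''=1$ on $[1/4,3/4]$. Divide $[1,2]$ into $m$ equal \emph{cells}. Let $\phi_j(y)=\phi(m(y-1)-j+1)$, which is supported in cell $j$. For independent uniform signs $\omega_1,\dots,\omega_m$, define
$$f_\omega=f_0+a\sum_{j=1}^m\omega_j\phi_j.$$
Its distribution function $F_\omega$ agrees with $F_0$ outside $[1,2]$, and $\norm{F_\omega-F_0}_\infty\lesssim a/m$. The local exponent $yf_\omega(y)/(1-F_\omega(y))$ equals $\alpha_0$ for $y\ge2$ and differs from it by $O(a_0)$ in $C^s$. Thus all $f_\omega$ belong to $\cP_s$ if $a_0$ is small. Probabilities below refer to the joint law of $\omega$ and the i.i.d.\ sample $Y_1,\dots,Y_n$.

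Let $\cC$ record the cell, if any, of each $Y_i$. It is independent of $\omega$. Given $\cC$, the pairs consisting of $\omega_j$ and the data in cell $j$ are independent across $j$. Call $\cC$ \emph{typical} if every cell holds between $c_1n/m$ and $n/(c_1m)$ observations. For a small constant $c_1>0$, this has probability tending to one. By Bayes' rule,
$$\mu_j\mathrel{:=}\E[\omega_j\mid\mathbf Y]=\tanh\Lambda_j,\qquad\Lambda_j=\sum_{i=1}^nh_j(Y_i),\qquad h_j=\operatorname{artanh}(a\phi_j/f_0).$$
We have $\abs{h_j}\lesssim a$. On the middle half of cell $j$ we have $h_j''=am^2(1/f_0+o(1))\asymp am^2$. Since $\int\phi_j=0$, the mean of $h_j(Y_i)$, given $\omega$ and that $Y_i$ is in cell $j$, is $O(a^2)$. Hence for typical $\cC$,
\begin{equation}
\E[\mu_j^2\mid\cC]\le\E[\Lambda_j^2\mid\cC]\lesssim\theta+\theta^2\lesssim\theta.\label{eq:snr}
\end{equation}

\paragraph{A statistic finer than the table.} Divide $[1,2]$ into $M$ equal \emph{windows}, and let $y_k=F_0^{-1}(1-r_k/n)$. Call a window \emph{free} if it lies in the middle half of its cell and is at distance at least $1/M$ from every $y_k$. Of the $M/2$ windows in middle halves, each $y_k$ rules out at most four, so at least $M/4$ are free. Call a cell \emph{good} if it has at least $M/(8m)$ free windows. A cell has at most $M/(2m)$ free windows, so at least $m/4$ cells are good.

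Within each free window, pair the observations in the order of their indices $i$, leaving at most one unpaired. Let $G$ record the window of every observation in $[1,2]$, the sum of each pair, and the values of all observations that are not paired. Let $T'$ be the table obtained after replacing both members of each pair by their average. Then $T'$ is a function of $G$, and $T'=T$ unless some $Y_{(r_k)}$ lies in a free window. That would require $\abs{F_0(Y_{(r_k)})-F_0(y_k)}\gtrsim1/M$, whereas
$$\max_k\abs{F_0(Y_{(r_k)})-F_0(y_k)}\le\norm{F_n-F_\omega}_\infty+\norm{F_\omega-F_0}_\infty+1/n=o_P(1/M).$$
Therefore\footnote{For a table of counts and totals in fixed income brackets, take the $y_k$ to be the bracket limits. Then $T'=T$ always, and the rest of the proof is unchanged.}
\begin{equation}
P(T'=T)\to1.\label{eq:TT}
\end{equation}

Let $\nu_j=\E[\omega_j\mid G]$. Given $G$, the signs are independent. Given $\cC$, the triples $(\omega_j,\mu_j,\nu_j)$ are independent across $j$. The next lemma measures what $G$ loses.

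\begin{lem}\label{lem:loss}
There is a constant $c_2>0$ such that, for large $n$ and typical $\cC$,
$$\sum_{j=1}^m\E[(\mu_j-\nu_j)^2\mid\cC]\ge\Gamma\mathrel{:=}c_2m\theta q.$$
\end{lem}

\begin{proof}
Condition on $\cC$ throughout, fix a good cell, and drop its index. It suffices to show $\E(\mu-\nu)^2\gtrsim\theta q$. Let $\Lambda'$ be a conditionally independent copy of $\Lambda$ given $(G,\omega)$. Then
\begin{equation}
\E(\mu-\nu)^2=\E\Var(\mu\mid G)\ge\E\Var(\mu\mid G,\omega)=\tfrac12\E(\tanh\Lambda-\tanh\Lambda')^2.\label{eq:copy}
\end{equation}
Write a pair as $z\pm D$ with $D\ge0$, where the midpoint $z$ is known from $G$. Its contribution to $\Lambda$ is
$$h(z+D)+h(z-D)=2h(z)+O(a\sqrt q),$$
because $D\le1/M$ and $h''\asymp am^2$. Given $(G,\omega)$, the difference $\Lambda-\Lambda'$ is thus a sum of $\lesssim n/m$ independent symmetric terms of size $O(a\sqrt q)$. It follows that
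\begin{equation}
\E(\Lambda-\Lambda')^4\lesssim(\theta q)^2.\label{eq:fourth}
\end{equation}

For a lower bound on the second moment, condition first on $\omega$ and on the windows of the observations. The two members of a pair are then independent with density $\asymp M$ on their window. With probability bounded away from zero, $z$ lies in the middle half of the window. Given such a $z$, the variable $D$ has density $\asymp M$ on an interval $[0,d]$ with $d\asymp1/M$. The derivative of $h(z+D)+h(z-D)$ in $D$ is $\asymp am^2D$. Hence each pair has expected conditional variance $\gtrsim a^2q$.

The free windows cover at least one eighth of a good cell, and they leave at most $M/m=o(n/m)$ observations unpaired. The expected number of pairs is therefore $\gtrsim n/m$, which gives
\begin{equation}
\E(\Lambda-\Lambda')^2\gtrsim\theta q.\label{eq:second}
\end{equation}
By \eqref{eq:snr}, the event $\max\{\abs{\Lambda},\abs{\Lambda'}\}>A$ has probability $\lesssim A^{-2}$. By \eqref{eq:fourth} and the Cauchy--Schwarz inequality, it contributes $\lesssim\theta q/A$ to \eqref{eq:second}. For a large constant $A$, the bound \eqref{eq:second} thus persists on the complementary event. There $\abs{\tanh\Lambda-\tanh\Lambda'}\ge\abs{\Lambda-\Lambda'}/\cosh^2A$, and \eqref{eq:copy} completes the proof.
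\end{proof}

Now fix any synthesizer. Let $\mathbf Y^*$ and $\mathbf Y^{**}$ be its outputs from $T$ and $T'$, coupled so that they agree when $T=T'$. The total variation distance between the laws of $(\omega,\mathbf Y)$ and $(\omega,\mathbf Y^*)$ is at most the error of the synthesizer. In each of the two proofs below we find an event whose probability tends to one under the first law and to zero under the second, uniformly over the synthesizers considered.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}(ii)]
Enlarge $K$ so that $n^\kappa/\log n\le K=o(n^\kappa)$. If $s\le4$, use (I), for which $m\theta q^2\asymp nK^{-2s}$. If $s\ge5$, use (II), for which $m\theta q^2\asymp m^9K^{-8}$. In both cases $m\theta q^2\to\infty$, so that
\begin{equation}
\Gamma\to\infty,\qquad\sqrt{m\theta}=o(\Gamma).\label{eq:Gamma}
\end{equation}
Score a guess $b\in[-1,1]^m$ of the signs by
$$U(\omega,b)=\sum_j(2\omega_jb_j-b_j^2),$$
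and let $\Xi(\cC)=\sum_j\E[\mu_j^2\mid\cC]$.

We first show that $\Xi(\cC)$ is nearly constant. Its $j$-th term depends only on the number of observations in cell $j$. As observations are added to the cell, the posterior mean is a martingale with increments $O(a)$, so each observation changes this term by $O(a^2)$. The Efron--Stein inequality gives $\Var\Xi(\cC)\lesssim na^4\le m\theta$. Write $\bar\Xi=\E\,\Xi(\cC)$.

For typical $\cC$, the conditional mean of $U(\omega,\mu)$ is $\Xi(\cC)$. That of $U(\omega,\nu)$ is $\sum_j\E[\nu_j^2\mid\cC]$, which is at most $\Xi(\cC)-\Gamma$ by Lemma \ref{lem:loss}. By conditional independence and \eqref{eq:snr}, both conditional variances are at most $9\,\Xi(\cC)\lesssim m\theta$. Hence \eqref{eq:Gamma} yields
\begin{equation}
U(\omega,\mu)=\bar\Xi+o_P(\Gamma),\qquad U(\omega,\nu)\le\bar\Xi-\Gamma+o_P(\Gamma).\label{eq:scores}
\end{equation}

No guess based on $G$ does much better than $\nu$. Indeed, let $b$ be conditionally independent of $\omega$ given $G$, and put $d^2=\sum_j(b_j-\nu_j)^2$. Then
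$$U(\omega,b)-U(\omega,\nu)=2\sum_j(\omega_j-\nu_j)(b_j-\nu_j)-d^2.$$
Given $(G,b)$, the first term on the right has mean zero and variance at most $4d^2$. By Chebyshev's inequality, the difference exceeds $\Gamma/4$ with conditional probability at most $4d^2/(d^2+\Gamma/4)^2\le4/\Gamma$.

Regard $\mu=\mu(\mathbf y)$ as a function of the ordered sample, and apply the last bound to $b=\mu(\mathbf Y^{**})$. By \eqref{eq:TT} and \eqref{eq:scores}, the event
$$\{(w,\mathbf y):U(w,\mu(\mathbf y))>\bar\Xi-\Gamma/2\}$$
has probability tending to one for $(\omega,\mathbf Y)$ and to zero for $(\omega,\mathbf Y^*)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:interp}(ii)]
If $s\le2$, then $\bar\kappa=\kappa$ and the claim follows from $\eta_n\ge\delta_n$. If $s\ge3$, enlarge $K$ so that $n^{\bar\kappa}/\log n\le K=o(n^{\bar\kappa})$ and use (II). Then $\Gamma\asymp m^5K^{-4}\to\infty$.

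Let $p_Y(w\mid\mathbf y)$, $p_G(w\mid\cdot)$, and $p_{T'}(w\mid\cdot)$ be the posterior probabilities of $\omega=w$ given $\mathbf Y$, $G$, and $T'$. The first two are product distributions. The Hellinger affinity between two distributions on $\{-1,1\}$ with means $\mu$ and $\nu$ is at most $1-(\mu-\nu)^2/8$. For typical $\cC$, conditional independence and Lemma \ref{lem:loss} give
$$\E\left[\sqrt{\frac{p_G(\omega\mid G)}{p_Y(\omega\mid\mathbf Y)}}\;\middle|\;\cC\right]\le\prod_j\left(1-\frac18\E[(\mu_j-\nu_j)^2\mid\cC]\right)\le e^{-\Gamma/8}.$$
Also, $p_{T'}(\omega\mid T')/p_G(\omega\mid G)$ has expectation at most one, because $T'$ is a function of $G$. Therefore $p_Y(\omega\mid\mathbf Y)/p_{T'}(\omega\mid T')\to\infty$ in probability. By \eqref{eq:TT}, if $A_n\to\infty$ slowly enough, the event
$$\mathcal E=\{(w,\mathbf y):p_Y(w\mid\mathbf y)>A_n\,p_{T'}(w\mid T_r(\mathbf y))\}$$
has probability tending to one for $(\omega,\mathbf Y)$.

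Suppose now that the synthesizer is an interpolator. With probability tending to one, $\mathbf Y^*=\mathbf Y^{**}$ and $T_r(\mathbf Y^*)=T=T'$. Given $(T',\mathbf Y^{**})$, the law of $\omega$ is $p_{T'}(\cdot\mid T')$. Hence $p_Y(\omega\mid\mathbf Y^{**})/p_{T'}(\omega\mid T')$ has expectation at most one. By Markov's inequality, $\mathcal E$ has probability at most $1/A_n+o(1)$ for $(\omega,\mathbf Y^*)$.
\end{proof}

\end{document}
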